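\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\title[An elementary approach to the local index theorem]{An elementary approach to the local index theorem on compact homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\KD}{\mathcal{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\topf}{\mathrm{top}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ldef}{\coloneqq}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\sdim}{sdim}
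\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CW}{CW}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\begin{abstract}
We give a short proof of the local index theorem for Kostant's cubic Dirac operator on a compact homogeneous space. We insert a Gaussian into the Frobenius reciprocity formula and complete the square. The argument needs no heat kernel asymptotics, no formula for the square of the operator, and neither the Duflo isomorphism nor the Weyl character formula. It gives the index density exactly, for all positive times.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group and $K$ a closed connected subgroup. Index theory on $G/K$ began with Bott~\cite{bott}, who saw that Frobenius reciprocity determines the index of an equivariant elliptic operator. Hong~\cite[Thm.~4.6]{hong} took up the local version of the question for the cubic Dirac operator $\KD$ of Kostant~\cite{kostant}, twisted by a representation $V$. His theorem says that the integral kernel $P_t$ of $e^{t\KD^2}$ satisfies
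\begin{equation}\label{eq:intro}
\Str(P_t(x,x))\,\vol=\hat A(G/K;\theta)\ch(V(G);\theta)\big|^{\topf}+O(t)
\end{equation}
when $K$ has maximal rank, and that the left side is $O(t)$ otherwise. Here $\theta$ is the canonical connection on $G\to G/K$. Our purpose is to prove this theorem with much lighter tools.

We know of three earlier routes to~\eqref{eq:intro}. Hong's uses Kostant's formula for $\KD^2$, the quantum Weil algebra, and the Duflo isomorphism with its extension to invariant distributions. These give the asymptotic heat kernel on $G$, which is then integrated over $K$ following Berline and Vergne~\cite{bv}. The other two routes start from the fact that the index density is constant, so that only its integral has to be found; homogeneity plays the same role in $L^2$-index theory, as in Connes and Moscovici~\cite{cm}. One can then quote the general Atiyah-Singer theorem, which carries all the difficulty. Or one can compute the two sides separately in terms of roots and weights: the index by the Weyl character formula (see Landweber~\cite{landweber} for a quick account), and the characteristic number by the methods of Borel and Hirzebruch~\cite{bh}. The answers are matched by the Weyl dimension formula.

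We also use the constancy of the density, but we transform one side of~\eqref{eq:intro} directly into the other. Let $u$ be the super character of $G$ on $\ker\KD$, and let $\nu$ be the representation of $K$ on the twisted spinors. Bott's observation amounts to the identity
\[
\frac1{\Vol(G/K)}\int_G f(g)\,u(g^{-1})\,dg=\int_K f(k)\Str(\nu(k^{-1}))\,dk
\]
for class functions $f$ on $G$. If $f$ runs through \emph{any} approximate identity, the left side tends to the index density. There is therefore no reason to calculate a heat kernel on $G$. We take the Euclidean Gaussian measure on the Lie algebra and carry it to $G$ by the exponential map. On the right side, the Jacobians and the spinor character combine to give the $\hat A$-function, and completing the square moves the center of the Gaussian to the curvature.

Several ideas in this calculation come from elsewhere. That the $\hat A$-form arises from the Jacobian of an exponential map, through a Gaussian integral over a Lie algebra, is due to Berline and Vergne~\cite{bv}. Gaussian integrals over a Lie algebra that produce the exponential of the squared norm of a curvature are familiar from the non-abelian localization of Witten~\cite{witten} and Jeffrey and Kirwan~\cite{jk}. Hong~\cite{hong2} pairs a distributional index with test functions in an exponential chart, and evaluates the pairing by heat kernel asymptotics. Our contribution is to apply the Gaussian calculation to Bott's identity, where it is exact and by itself proves the theorem.

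Section~\ref{sec:setup} fixes the conventions and states the textbook facts we use. Section~\ref{sec:bott} proves Bott's identity, and Section~\ref{sec:lit} deduces the local index theorem.

\section{Equivariant Dirac Operators and Characteristic Forms}\label{sec:setup}

Fix a bi-invariant metric on $G$. Let $\fg=\fk\oplus\fp$ be the resulting orthogonal decomposition of its Lie algebra, and put $M=G/K$. All measures are the Riemannian ones, so that $\Vol(G)=\Vol(K)\Vol(M)$. For a graded vector space $W$ we write $\sdim W=\dim W^+-\dim W^-$.

\subsection{The Operator}
As in~\cite{hong}, the Clifford algebra $\Cl(\fp)$ has the relation $YY'+Y'Y=\langle Y,Y'\rangle$. Let $S$ be its graded irreducible complex module and $\{Y_a\}$ an orthonormal basis of $\fp$. If $\dim\fp=2m$, we orient $\fp$, and hence $M$. Then $\dim S=2^m$, and $S$ has the usual half-spinor grading, given in an oriented basis by the involution
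\begin{equation}\label{eq:grading}
(-2i)^m\,Y_1Y_2\dotsm Y_{2m}.
\end{equation}
In any dimension, $\fk$ acts on $S$ by
\[
\gamma(X)=-\frac12\sum_{a,b}\langle X,[Y_a,Y_b]\rangle Y_aY_b .
\]

Let $\tau\colon\fk\to\End(V)$ be a finite-dimensional representation such that the action $\gamma\otimes1+1\otimes\tau$ on $E\ldef S\otimes V$ lifts to a representation $\nu$ of $K$. We grade $E$ by $E^\pm=S^\pm\otimes V$. The space $\Gamma(E(G))$ of smooth sections of $E(G)\ldef G\times_KE$ consists of the smooth maps $\sigma\colon G\to E$ with $\sigma(gk)=\nu(k^{-1})\sigma(g)$, and $G$ acts on it by left translation. With $\hat Y$ denoting the left-invariant vector field of $Y$, the cubic Dirac operator is
\[
\KD=\sum_aY_a\hat Y_a-\frac16\sum_{a,b,c}\langle Y_a,[Y_b,Y_c]\rangle Y_aY_bY_c .
\]

The operator $\KD$ is $G$-equivariant, odd and elliptic. It is formally skew-adjoint for a $K$-invariant inner product on $E$ in which the $Y_a$ and the grading are self-adjoint. We use nothing else about it. By basic elliptic theory (Roe~\cite[Chs.~5, 7, 8]{roe}), the space of square-integrable sections is the Hilbert sum of the eigenspaces $H_\lambda$ of $\KD^2$, which are finite-dimensional and consist of smooth sections. For $t>0$ the operator $e^{t\KD^2}$ has a smooth kernel $P_t$, and
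\begin{equation}\label{eq:trace}
\int_M\Str(P_t(x,x))\,dx=\sum_\lambda e^{t\lambda}\sdim H_\lambda .
\end{equation}

\subsection{The Exponential Chart}
For $X$ near the origin of $\fg$, put
\[
j_\fg(X)=\det\nolimits^{1/2}\biggl[\frac{\sinh(\ad(X)/2)}{\ad(X)/2}\biggr].
\]
For $X\in\fk$, define $j_\fk(X)$ and $j_\fp(X)$ by restricting $\ad(X)$ to $\fk$ and to $\fp$ in this formula. Thus $j_\fg=j_\fk j_\fp$ on $\fk$. In the exponential charts, the measures of $G$ and $K$ are $j_\fg^2\,dX$ and $j_\fk^2\,dX$ (see~\cite[\S5.1]{bgv}).

\subsection{Chern-Weil Forms}\label{sec:cw}
We identify a $G$-invariant form on $M$ with its value at $eK$, a $K$-invariant element of $\wedge(\fp^*)\otimes\mathbb{C}$. The canonical connection $\theta$ is the $\fk$-component of the Maurer-Cartan form. Its curvature $\Theta\in\fk\otimes\wedge^2(\fp^*)$ is given by $\Theta(Y,Y')=-\pr_\fk[Y,Y']$. Set
\[
R\ldef\Theta/2\pi i .
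\]
For a smooth $K$-invariant function $\varphi$ defined near $0\in\fk$, let $\CW(\varphi)$ be the invariant form obtained by substituting $R$ into the Taylor series of $\varphi$ at $0$. Only finitely many terms survive, and $\CW$ is an algebra homomorphism. By definition,
\[
\hat A(G/K;\theta)=\CW(j_\fp^{-1}),\qquad \ch(V(G);\theta)=\CW(\tr e^{-\tau}).
\]

We shall use the Chern-Weil theorem: on a principal bundle, an invariant polynomial in the curvature of a connection defines a closed form on the base, whose cohomology class does not depend on the connection (Kobayashi and Nomizu~\cite[Ch.~XII, \S1]{kn}).

\section{The Index as a Class Function}\label{sec:bott}

Each $H_\lambda$ is a graded representation of $G$. Define the smooth class function
\[
u(g)\ldef\Str(g|_{H_0}).
\]

\begin{prop}\label{prop:bott}
For all $t>0$ and $x\in M$,
\begin{equation}\label{eq:density}
\Str(P_t(x,x))=\frac{u(e)}{\Vol(M)} .
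\end{equation}
For every continuous class function $f$ on $G$,
\begin{equation}\label{eq:bott}
\frac1{\Vol(M)}\int_Gf(g)\,u(g^{-1})\,dg=\int_Kf(k)\Str(\nu(k^{-1}))\,dk .
\end{equation}
\end{prop}
\begin{rmk}
Equation~\eqref{eq:density} is the McKean-Singer formula combined with homogeneity. Equation~\eqref{eq:bott} and Proposition~\ref{prop:rank} are due in substance to Bott~\cite{bott}. We include the proofs to keep the argument complete.
\end{rmk}
\begin{proof}
For $\lambda\ne0$, the operator $\KD$ is an isomorphism of $G$-modules $H_\lambda^+\to H_\lambda^-$. Hence the right side of~\eqref{eq:trace} equals $\sdim H_0=u(e)$. The integrand on the left is $G$-invariant, hence constant. This gives~\eqref{eq:density}.

Let $U$ be an irreducible representation of $G$. Evaluation at $e$ gives the Frobenius isomorphism of graded spaces
\[
\Hom_G(U,\Gamma(E(G)))\cong\Hom_K(U,E).
\]
In particular, $U$ occurs in only finitely many $H_\lambda$, and the left side is the direct sum of the spaces $\Hom_G(U,H_\lambda)$. Those with $\lambda\neq0$ have super dimension zero, so
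\[
\sdim\Hom_G(U,H_0)=\sdim\Hom_K(U,E).
\]
By the orthogonality relations, this equation multiplied by $\Vol(K)$ is~\eqref{eq:bott} with $f$ the character of $U$. The general case follows because, by the Peter-Weyl theorem, the characters span a uniformly dense subspace of the continuous class functions.
\end{proof}

\begin{prop}\label{prop:rank}
If $K$ is not of maximal rank in $G$, then $u=0$.
\end{prop}
\begin{proof}
Write a given $k\in K$ as $\exp X$, and choose a maximal abelian subalgebra $\ft$ of $\fk$ containing $X$. By hypothesis, some vector of $\fg$ outside $\ft$ commutes with $\ft$. So do its components in $\fk$ and $\fp$. The first lies in $\ft$, so the second, $Y$, is nonzero. Clifford multiplication by $Y$ is an odd automorphism of $E$, and it commutes with $\nu(k)$ because $[\gamma(X),Y]=\ad(X)Y=0$. Hence $\Str(\nu(k))=0$ for every $k\in K$. Taking $f=u$ in~\eqref{eq:bott} gives $\int_G|u|^2\,dg=0$.
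\end{proof}

\section{The Local Index Theorem}\label{sec:lit}

If $K$ has maximal rank, a maximal torus of $K$ fixes no nonzero vector in $\fp$, so $\dim\fp$ is even. In the two lemmas below we assume $\dim\fp=2m$.

\begin{notation}
We write $\vol$ for the Riemannian volume form of $M$, and $|^\topf$ for the component of degree $2m$ of a form. For a Euclidean space $W$ and $s>0$, let
\[
h_s^W(X)=(2\pi s)^{-\dim W/2}\,e^{-\|X\|^2/2s}.
\]
The parameter $s$ is unrelated to the time $t$.
\end{notation}

The first lemma is the classical formula for the difference of the half-spin characters.

\begin{lem}\label{lem:spin}
For $X$ near the origin of $\fk$,
\[
\frac1{(2\pi)^m}\Str(e^{-\gamma(X)})\,\vol=j_\fp(X)\,\frac{\langle X,R\rangle^m}{m!}.
\]
\end{lem}
\begin{proof}
Choose the oriented orthonormal basis so that $[X,Y_{2l-1}]=a_lY_{2l}$ and $[X,Y_{2l}]=-a_lY_{2l-1}$ for $1\le l\le m$. The operators $\epsilon_l=-2iY_{2l-1}Y_{2l}$ on $S$ are commuting involutions whose product is the grading~\eqref{eq:grading}. Since $Y_{2l}$ anticommutes with $\epsilon_l$ and commutes with the other involutions, the $2^m$ joint eigenspaces have equal dimension, namely $1$. We have $-\gamma(X)=\frac i2\sum_la_l\epsilon_l$, and therefore
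\[
\Str(e^{-\gamma(X)})=\prod_l\bigl(e^{ia_l/2}-e^{-ia_l/2}\bigr)=j_\fp(X)\prod_l ia_l .
\]
In the dual basis $\{y^a\}$ we have $\langle X,R\rangle=\frac1{2\pi}\sum_l ia_l\,y^{2l-1}\wedge y^{2l}$. Hence $\langle X,R\rangle^m/m!=(2\pi)^{-m}\bigl(\prod_l ia_l\bigr)\vol$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:gauss}
Let $\varphi$ be a smooth, compactly supported, $K$-invariant function on $\fk$. For every $s>0$,
\begin{equation}\label{eq:gauss}
\int_\fk h_s^\fk(X)\,\varphi(X)\,\frac{\langle X,R\rangle^m}{s^m\,m!}\,dX=\CW(h_s^\fk*\varphi)\big|^\topf .
\end{equation}
\end{lem}
\begin{proof}
Completing the square gives, for $Z\in\fk$,
\[
\int_\fk h_s^\fk(X)\,\varphi(X)\,e^{\langle X,Z\rangle/s}\,dX=e^{\|Z\|^2/2s}\,(h_s^\fk*\varphi)(Z).
\]
Both sides are smooth $K$-invariant functions of $Z$. Apply $\CW$, computing the Taylor series of the left side under the integral sign. In top degree we find that the left side of~\eqref{eq:gauss} equals
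\begin{equation}\label{eq:square}
\bigl(e^{\langle R,R\rangle/2s}\wedge\CW(h_s^\fk*\varphi)\bigr)\big|^\topf .
\end{equation}

The $4$-form $\langle R,R\rangle$ is exact. Indeed, $\|Z\|^2$ is the restriction of a $G$-invariant polynomial on $\fg$. So $\langle R,R\rangle$ is a Chern-Weil form of the connection induced by $\theta$ on the principal $G$-bundle $G\times_KG\to M$. That bundle is trivial, since it has the section $gK\mapsto[g,g^{-1}]$.

As $\CW(h_s^\fk*\varphi)$ is closed, \eqref{eq:square} differs from the right side of~\eqref{eq:gauss} by an exact form. The difference is a constant multiple of $\vol$, so it vanishes by Stokes' theorem.
\end{proof}

\begin{rmk}
At the corresponding point, Hong~\cite[Rmk.\ after Lem.~4.3]{hong} uses an identity equivalent to $\langle\Theta,\Theta\rangle=0$. This follows from the Jacobi identity when $[\fp,\fp]\subset\fk$, but it fails in general. For example, let $K$ be a maximal torus of $\SU(3)$. Then $\Theta=\sum_{\alpha>0}\alpha\otimes\omega_\alpha$, where the roots are viewed as vectors in $\fk$ and the $\omega_\alpha$ are suitably oriented area forms of the root planes. So $\langle\Theta,\Theta\rangle=\sum_{\alpha\ne\beta}\langle\alpha,\beta\rangle\,\omega_\alpha\wedge\omega_\beta\neq0$. Our proof needs only exactness, which holds for every pair $(G,K)$.
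\end{rmk}

\begin{thm}[The Local Index Theorem for $G/K$]
Let $G$ be a compact connected Lie group with a bi-invariant metric, and $K$ a closed connected subgroup. Let $E=S\otimes V$, $\KD$ and $P_t$ be as in Section~\ref{sec:setup}. If $K$ has maximal rank in $G$, then
\[
\Str(P_t(x,x))\,\vol=\hat A(G/K;\theta)\ch(V(G);\theta)\big|^\topf
\]
for every $t>0$, at every $x\in G/K$. Otherwise $\Str(P_t(x,x))=0$ for all $t>0$ and all $x$.
\end{thm}
\begin{rmk}
This contains \cite[Thm.~4.6]{hong}. The remainders $O(t)$ there are in fact zero, and $V$ need not be irreducible.
\end{rmk}
\begin{proof}
If $K$ is not of maximal rank, combine Equation~\eqref{eq:density} with Proposition~\ref{prop:rank}.

Suppose $K$ has maximal rank. Let $B\subset\fg$ be an open ball about $0$, so small that $\exp$ maps $B$ diffeomorphically onto its image, that $\exp(B)\cap K=\exp(B\cap\fk)$, and that Lemma~\ref{lem:spin} holds on $B\cap\fk$. Let $\psi$ be a smooth radial function, compactly supported in $B$ and equal to $1$ near $0$. Define $f_s$ to be zero outside $\exp(B)$, and set
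\[
f_s(\exp X)=\frac{\psi(X)\,h_s^\fg(X)}{j_\fg(X)^2}\qquad(X\in B).
\]
The right side is $\Ad(G)$-invariant, so $f_s$ is a smooth class function on $G$. Let $I_s$ be the common value of the two sides of~\eqref{eq:bott} for $f=f_s$.

On the left side of~\eqref{eq:bott}, the Jacobian $j_\fg^2$ cancels. Since $h_s^\fg$ is an approximate identity,
\begin{equation}\label{eq:left}
I_s=\frac1{\Vol(M)}\int_\fg h_s^\fg(X)\,\psi(X)\,u(\exp(-X))\,dX\longrightarrow\frac{u(e)}{\Vol(M)}
\end{equation}
as $s\to0+$.

On the right side, the Jacobian is $j_\fk^2$. Along $\fk$ we have $j_\fg=j_\fk j_\fp$ and $h_s^\fg=(2\pi s)^{-m}h_s^\fk$, so
\[
I_s=\frac1{(2\pi s)^m}\int_\fk h_s^\fk(X)\,\frac{\psi(X)}{j_\fp(X)^2}\,\tr(e^{-\tau(X)})\Str(e^{-\gamma(X)})\,dX .
\]
Put $\varphi=\psi\,j_\fp^{-1}\tr(e^{-\tau})$ on $\fk$. Lemma~\ref{lem:spin} and then Lemma~\ref{lem:gauss} give
\[
I_s\,\vol=\int_\fk h_s^\fk(X)\,\varphi(X)\,\frac{\langle X,R\rangle^m}{s^m\,m!}\,dX=\CW(h_s^\fk*\varphi)\big|^\topf .
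\]
Convolution commutes with differentiation, so each Taylor coefficient of $h_s^\fk*\varphi$ at $0$ tends to that of $\varphi$ as $s\to0+$. Since $\psi=1$ near $0$,
\begin{equation}\label{eq:right}
I_s\,\vol\longrightarrow\CW(\varphi)\big|^\topf=\hat A(G/K;\theta)\ch(V(G);\theta)\big|^\topf .
\end{equation}
By~\eqref{eq:density}, the limit in~\eqref{eq:left} equals $\Str(P_t(x,x))$ for every $t$ and $x$. Comparing it with~\eqref{eq:right} proves the theorem.
\end{proof}

\end{document}
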